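\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\pdd}{\operatorname{pod}}

\begin{document}
\allowdisplaybreaks

\subjclass[2020]{05A16, 05A17, 11P81, 11P82, 39A13}
\keywords{unimodal sequences, ranks, positivity, Hecke-type sums, uniform asymptotics, Appell functions}

\begin{abstract}
Bringmann and Jennings-Shaffer derived three unimodal rank generating functions from partition ranks. They asked for a proof, and a combinatorial explanation, that one of them has non-negative coefficients. They also asked for the asymptotics, distribution, and moments of all three ranks. We solve these problems. Our asymptotic formulas are uniform over the entire range of the rank. All three ranks are asymptotically normal, but one of them is not equidistributed modulo $4$. We also determine exactly which members of the underlying two-parameter family are of Appell type.
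\end{abstract}

\title{Positivity and distribution of unimodal ranks dual to partition ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}

A \emph{strongly unimodal sequence of size $n$} is a list of positive integers
\[
a_1<\dots<a_k>a_{k+1}>\dots>a_\ell
\]
with sum $n$. Its \emph{rank} $\ell-2k+1$ measures how far the \emph{peak} $a_k$ is from the middle. Let $u(m,n)$ count such sequences of size $n$ and rank $m$. For $0<|q|<1$ write $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$ and $(a,b;q)_n:=(a;q)_n(b;q)_n$, and similarly for more arguments. Then
\[
U(\zeta;q):=\sum_{m,n}u(m,n)\zeta^mq^n=\sum_{n\ge1}\left(-\zeta q,-\zeta^{-1}q;q\right)_{n-1}q^n .
\]
This function was introduced by Bryson, Ono, Pitman, and Rhoades \cite{BOPR}. Hikami and Lovejoy \cite{HL} expanded it as a Hecke-type double sum. Bringmann, Jennings-Shaffer, Mahlburg, and Rhoades \cite{BJMR} found the asymptotics of $u(m,n)$ for fixed $m$ and showed that the rank is asymptotically normal. Zang \cite{Zang} interpreted $u(m,n)$ in terms of partitions and proved that it is unimodal in $m$; see \cite{QZ} for sequences with odd terms.

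Up to normalization, $U$ is obtained from the generating function of Dyson's rank by negating the index of summation. Bringmann and Jennings-Shaffer \cite{BJS} applied this operation to three other partition ranks and arrived at
\begin{align*}
\overline U(\zeta;q)&=\sum_{m,n}\overline u(m,n)\zeta^mq^n:=\sum_{n\ge1}\frac{\left(-\zeta q,-\zeta^{-1}q;q\right)_{n-1}q^n}{(-q;q)_n},\\
\overline{U2}(\zeta;-q)&=\sum_{m,n}\overline{u2}(m,n)\zeta^mq^n:=\sum_{n\ge1}\frac{\left(-\zeta q^2,-\zeta^{-1}q^2;q^2\right)_{n-1}q^{2n}}{\left(q,-q^2;q^2\right)_n},\\
U2(\zeta;-q)&=\sum_{m,n}u2(m,n)\zeta^mq^n:=\sum_{n\ge1}\frac{\left(-\zeta q^2,-\zeta^{-1}q^2;q^2\right)_{n-1}q^{2n}}{\left(q;q^2\right)_n}.
\end{align*}
All three coefficient functions are even in $m$. We write $\overline u(n)$, $\overline{u2}(n)$, and $u2(n)$ for their sums over $m$. It is shown in \cite{BJS} that these series are essentially mixed mock modular, and the growth of $\overline{u2}(n)$ and $u2(n)$ is determined there.

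The numbers $\overline{u2}(m,n)$ and $u2(m,n)$ count restricted unimodal sequences. In contrast, $\overline u(m,n)$ is a signed count of \emph{left-heavy overlined} sequences. Such a sequence consists of an overlined strongly unimodal sequence of rank $m$, together with further terms to the left of the peak, none exceeding it and each weighted by $-1$. Section 6 of \cite{BJS} poses the problem of proving that $\overline u(m,n)\ge0$ and of finding an interpretation that makes this evident. It also asks for the asymptotics, the limiting distribution, and the moments of each of the three ranks.

Our first theorem solves the positivity problem. For $s,k\in\N_0$ let
\[
\tau(s,k):=\tfrac12(s+2k+1)(s+2k+2)+k(s+k+1),
\]
which is the size of the partition with parts $1,\dots,k$ and $2k+1,\dots,3k+s+1$.

\begin{theorem}\label{T:pos}
We have $\overline u(m,n)\ge0$ for all $m$ and $n$. More precisely, consider the triples $(s,k,\lambda)$ in which $s\ge|m|$, $s\equiv m\pmod 2$, $k\ge0$ is even, and $\lambda$ is a partition of $n-\tau(s,k)$ into even parts.
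\begin{enumerate}
\item For even $m$, $\overline u(m,n)$ counts the triples such that $\lambda$ has no part $2s+4k+4$ and, if $s>|m|$, no part $s$.
\item For odd $m$, $\overline u(m,n)$ counts the triples with $k=0$ such that $\lambda$ has none of the parts $s+3,s+5,\dots,s+2t+1$, where $t\ge0$ is the multiplicity of $s+1$ in $\lambda$.
\end{enumerate}
In particular, $\overline u(m,n)\ge\overline u(m+2,n)$ for odd $m>0$.
\end{theorem}

Next we give asymptotics with no restriction on the rank. Let $p(n)$ be the partition function and let $\pdd(n)$ count the partitions of $n$ without repeated odd parts.

\begin{theorem}\label{T:asy}
Let $m\ge0$. The following hold whenever $M\ge1$, with absolute implied constants.
\begin{enumerate}
\item Choose $\varepsilon\in\{0,1\}$ so that $M:=\frac12\big(n-\binom{m+2+2\varepsilon}{2}\big)$ is an integer, and set $x:=e^{-\pi m/\sqrt{24M}}$. Then
\[
\overline u(m,n)=\frac{p(M)}{1+x^2}\left(1+O\big(M^{-\frac14}\big)\right)\cdot
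\begin{cases}
\frac{1}{1+x^3}&\text{if $m$ is odd},\\[1ex]
\frac{1-x^5}{1-x^6}&\text{if $m$ is even and $\varepsilon=0$},\\[1ex]
\frac{1-x}{1-x^6}&\text{if $m$ is even and $\varepsilon=1$},
\end{cases}
\]
where the quotients are read as limits at $x=1$.
\item With $M:=n-(m+1)(m+2)$ and $x:=e^{-\pi m/\sqrt{8M}}$,
\[
\overline{u2}(m,n)=\frac{\pdd(M)}{(1+x^2)(1+x^4)}\left(1+O\big(M^{-\frac14}\big)\right).
\]
\item With $M:=n-(m+1)(m+2)$ and $x:=e^{-\pi m/\sqrt{6M}}$,
\[
u2(m,n)=\frac{p(M)}{(1+x^2)(1+x^2+x^4)}\left(1+O\big(M^{-\frac14}\big)\right).
\]
\end{enumerate}
The three counts vanish if $M<0$. If $0\le M\le \frac m2$, then they equal $p(M)$, $\pdd(M)$, and $p(M)$, respectively.
\end{theorem}

If $M>\frac m2$, then $M\gg\sqrt n$. Theorem \ref{T:asy} therefore determines every coefficient up to a factor $1+O(n^{-1/8})$. Uniform asymptotics for the rank and crank of partitions can be found in \cite{BD,DM,LZ}.

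To describe the distribution of the ranks, let $f$ denote $\overline u$, $\overline{u2}$, or $u2$, and set
\[
\sigma^2:=\frac{2\sqrt{3n}}{\pi},\qquad \sigma^2:=\frac{\sqrt{2n}}{\pi},\qquad \sigma^2:=\frac{\sqrt{6n}}{2\pi},
\]
respectively. Put $\omega(m,n):=1$ in the last two cases. For $f=\overline u$ put
\[
\omega(m,n):=\begin{cases}
\frac53&\text{if }m\equiv 2n+2\pmod 4,\\
\frac13&\text{if }m\equiv 2n\pmod 4,\\
1&\text{if $m$ is odd}.
\end{cases}
\]

\begin{corollary}\label{C:dist}
The following hold as $n\to\infty$.
\begin{enumerate}
\item Uniformly for $m=O(n^{1/4})$,
\[
\frac{f(m,n)}{f(n)}\sim\frac{\omega(m,n)}{\sqrt{2\pi}\,\sigma}e^{-\frac{m^2}{2\sigma^2}}.
\]
\item Under the weights $f(m,n)/f(n)$, the variable $m/\sigma$ tends to a standard normal variable. For every fixed $r\ge0$,
\[
\sum_{m\in\Z}|m|^rf(m,n)\sim\frac{2^{r/2}}{\sqrt\pi}\,\Gamma\left(\frac{r+1}2\right)\sigma^rf(n).
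\]
\item For fixed $a\in\Z$ and $t\in\N$,
\[
\frac1{f(n)}\sum_{m\equiv a\,(\mathrm{mod}\,t)}f(m,n)\sim\begin{cases}1/t&\text{if }4\nmid t,\\ \omega(a,n)/t&\text{if }4\mid t.\end{cases}
\]
\item We have $\displaystyle\overline u(n)\sim\frac{e^{\pi\sqrt{n/3}}}{4\cdot3^{1/4}n^{3/4}}$.
\end{enumerate}
\end{corollary}

Thus the left-heavy overlined rank occupies the classes modulo $4$ in the proportions $5:3:1:3$. For even $n\to\infty$ we have $\overline u(2,n)\sim5\,\overline u(0,n)$, so the last assertion of Theorem \ref{T:pos} fails for even $m$. This is in contrast with the equidistribution known for Dyson's rank \cite{Males} and, to odd moduli, for odd-balanced unimodal sequences \cite{Garnowski}.

All of these results come from one $q$-difference equation for
\[
\cU(d,e;\zeta;q):=\sum_{n\ge1}\frac{\left(-\zeta q,-\zeta^{-1}q;q\right)_{n-1}q^n}{(-dq,-eq;q)_n}.
\]
Here $d,e\in\C$ are \emph{admissible}, meaning that they are not of the form $-q^{-n}$ with $n\in\N$. This series is what negating the index produces from the two-parameter rank function for overpartition pairs \cite{BLO}.

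The same equation shows how far the construction of \cite{BJS} can go. Fix $q$. We say that a meromorphic function $F$ on $\C^*$ is \emph{of Appell type} if it is a $\C(\zeta)$-linear combination of meromorphic functions $F_1,\dots,F_r$ that satisfy
\begin{equation}\label{E:Appell}
F_i\left(\zeta q^t\right)\in c_i\zeta^{k_i}F_i(\zeta)+\sum_{j<i}\C(\zeta)F_j(\zeta)
\end{equation}
for some $t\in\N$, $c_i\in\C^*$, and $k_i\in\Z$. Such functions form a ring. By the usual elliptic transformation laws, this ring contains all theta quotients and all Appell functions whose arguments are monomials in $\zeta$. Hence it contains every expression of the kind used in \cite{BJS} to prove mixed mock modularity.

\begin{theorem}\label{T:class}
The function $\cU(d,e;\zeta;q)$ is of Appell type if and only if $de\in q^{\Z}$ or both $d^2$ and $e^2$ lie in $q^\Z\cup\{0\}$.
\end{theorem}

Section 2 contains an identity of Euler and two analytic lemmas. In Section 3 we derive the difference equation and prove Theorem \ref{T:class}. Section 4 treats $\overline U$, including Theorem \ref{T:pos}, and Section 5 treats the other two functions. We deduce Corollary \ref{C:dist} in Section 6 and list what remains open in Section 7.

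\section{Preliminaries}

\subsection{Combinatorial results}
We use the triple product identity in the form
\[
\theta(\zeta;q):=\sum_{j\in\Z}\zeta^jq^{\frac{j(j-1)}2}=\left(q,-\zeta,-\zeta^{-1}q;q\right)_\infty,\qquad \theta(\zeta q;q)=\zeta^{-1}\theta(\zeta;q).
\]
The next identity underlies Euler's proof of the pentagonal number theorem; see \cite{Andrews}. We include the short argument.

\begin{lemma}\label{L:Euler}
For $|y|<1$ we have
\[
\sum_{t\ge0}\left(y;q^2\right)_{t+1}y^t=\sum_{k\ge0}(-1)^ky^{3k}q^{3k^2+k}\left(1-y^2q^{4k+2}\right).
\]
\end{lemma}
\begin{proof}
If $g(y)$ denotes the left side, then
\[
g(y)=(1-y)\sum_{t\ge0}\left(yq^2;q^2\right)_ty^t=1-\sum_{t\ge1}\left(yq^2;q^2\right)_{t-1}y^{t+1}q^{2t}=1-y^2q^2-y^3q^4g\left(yq^2\right).
\]
Iterating this relation gives the right side.
\end{proof}

\subsection{Analytic results}
Let $\Omega:=\{w\in\C:|\operatorname{Im}w|\le\operatorname{Re}w\}$. For $\alpha,\beta\in\N$, a \emph{family of type $(\alpha,\beta)$} is a family of power series
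\[
S_m(q)=\sum_{a,b\ge0}(-1)^aq^{Q(a,b)}\left(1-q^{L(a,b)}\right)\qquad(m\in\N_0)
\]
in which
\begin{align*}
Q(a,b)&=Aa^2+Bab+Cb^2+(\alpha m+\lambda_1)a+(\beta m+\lambda_2)b,\\
L(a,b)&=2m+\tfrac{4C}{\beta}b+\nu_1a+\nu_0 .
\end{align*}
The constants $A,C>0$ and $B,\lambda_1,\lambda_2,\nu_0,\nu_1\ge0$ are independent of $m$.

\begin{lemma}\label{L:double}
A family of type $(\alpha,\beta)$ satisfies $S_m(q)\ll(1-|q|)^{-1}$. Moreover, if $w\in\Omega$, $0<|w|\le1$, and $x=e^{-mw}$, then
\[
S_m\left(e^{-w}\right)=\frac{1-x^2}{(1+x^\alpha)(1-x^\beta)}+O\big(|w|^{\frac12}\big).
\]
Both estimates are uniform in $m$.
\end{lemma}
\begin{proof}
The first bound follows from $|S_m(q)|\le2\sum_{a,b}|q|^{Aa^2+Cb^2}$. For the second, set $q=e^{-w}$ and note that the functions
\[
e^{-z},\qquad h(z):=\frac1{1+e^{-z}},\qquad g(z):=\frac{1-e^{-2z/\beta}}{1-e^{-z}}
\]
and their derivatives are bounded on $\Omega$.

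Let $\mu\ge0$, $\xi:=-q^\mu$, and $\phi(a):=e^{-Aa^2w}$. With $\Delta$ the forward difference, partial summation gives
\[
\sum_{a\ge0}\xi^a\phi(a)=h(\mu w)\Big(\phi(0)+\xi\sum_{a\ge0}\xi^a\Delta\phi(a)\Big).
\]
We apply this three times. Since $\Delta\phi(0),\Delta^2\phi(0)\ll|w|$ and $\sum_a|\Delta^3\phi(a)|\ll\int_0^\infty|\phi'''(a)|\,da\ll|w|$, we obtain
\begin{equation}\label{E:alt}
\sum_{a\ge0}(-1)^aq^{Aa^2+\mu a}=h(\mu w)+O(|w|),
\end{equation}
uniformly in $\mu$. Now put
\[
\mu_b:=\alpha m+Bb+\lambda_1,\qquad \delta_b:=Q(0,b+1)-Q(0,b)=\beta m+2Cb+C+\lambda_2,
\]
so that $L(0,b)=\frac2\beta\delta_b+O(1)$. Use \eqref{E:alt} with $\mu=\mu_b$ and with $\mu=\mu_b+\nu_1$. For fixed $b$, the sum over $a$ in $S_m(q)$ then equals
\[
q^{Q(0,b)}\left(\big(1-q^{L(0,b)}\big)h(\mu_bw)+O(|w|)\right)
=\big(q^{Q(0,b)}-q^{Q(0,b+1)}\big)\psi_b+O\big(|w||q|^{Cb^2}\big),
\]
where $\psi_b:=g(\delta_bw)h(\mu_bw)$. We have $\psi_{b+1}-\psi_b\ll|w|$ and $\sum_b|q|^{Cb^2}\ll|w|^{-1/2}$. Partial summation in $b$ thus yields $S_m(q)=\psi_0+O(|w|^{1/2})$. Finally, $\psi_0=g(\beta mw)h(\alpha mw)+O(|w|)$.
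\end{proof}

We pass to coefficients by Wright's form of the circle method \cite{Wright}. Let $P(q)=\sum_{M\ge0} c(M)q^M$ be one of
\[
\frac1{(q;q)_\infty},\qquad\qquad \frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}=\frac{(q^2;q^2)_\infty}{(q;q)_\infty(q^4;q^4)_\infty}.
\]
Thus $c=p$ or $c=\pdd$, and we set $\kappa:=\frac{\pi^2}6$ or $\kappa:=\frac{\pi^2}8$ accordingly. The transformation law of Dedekind's eta function gives $|P(e^{-w})|\asymp|w^{1/2}e^{\kappa/w}|$ as $w\to0$ in $\Omega$. We also have the classical asymptotics
\begin{equation}\label{E:HR}
c(M)\sim c^*(M):=\frac{c_0}{M}e^{2\sqrt{\kappa M}},
\end{equation}
with $c_0=\frac1{4\sqrt3}$ and $c_0=\frac1{4\sqrt2}$, respectively.

\begin{lemma}\label{L:circle}
Let $\varrho>0$, and let $\Phi$ be a rational function whose finite poles are roots of unity different from $1$. Suppose that power series $G_m$ satisfy, uniformly in $m\ge0$,
\[
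G_m(q)\ll(1-|q|)^{-1},\qquad G_m\left(e^{-w}\right)=\Phi\left(e^{-\varrho mw}\right)+O\big(|w|^{\frac12}\big)\quad(w\in\Omega,\ 0<|w|\le1).
\]
Then, uniformly in $m$ and $M\ge1$, the coefficient of $q^M$ in $P(q)G_m(q)$ is
\[
c(M)\left(\Phi\big(e^{-\varrho m\sqrt{\kappa/M}}\big)+O\big(M^{-\frac14}\big)\right).
\]
\end{lemma}
\begin{proof}
For bounded $M$ this follows from Cauchy's inequality, so let $t:=\sqrt{\kappa/M}$ be small. By \eqref{E:HR}, it suffices to show that
\[
\int_{-\pi}^{\pi}P\left(e^{-w}\right)\left(G_m\left(e^{-w}\right)-\Phi\left(e^{-\varrho mt}\right)\right)e^{Mw}\,dy\ll t^{\frac52}e^{\frac{2\kappa}t},\qquad w:=t+iy.
\]
For $|y|\le t$ we have $\frac{d}{dw}\Phi(e^{-\varrho mw})\ll me^{-\varrho mt}\ll t^{-1}$ and $\operatorname{Re}(\frac\kappa w+Mw)\le\frac{2\kappa}t-\frac{\kappa y^2}{2t^3}$. This range therefore contributes
\[
\ll t^{\frac12}e^{\frac{2\kappa}t}\int_{-\infty}^\infty\left(t^{\frac12}+\frac{|y|}t\right)e^{-\frac{\kappa y^2}{2t^3}}\,dy\ll t^{\frac52}e^{\frac{2\kappa}t}.
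\]

For $t\le|y|\le\pi$, write $P(q)=\prod_{n\in\mathcal S}(1-q^n)^{-1}$, where $\mathcal S$ is $\N$ or $\{n\in\N:n\not\equiv2\pmod4\}$. Let $\delta\in\{1,\frac34\}$ be the density of $\mathcal S$, and put $\varphi(q):=\sum_{n\in\mathcal S}q^n$. This rational function has a simple pole at $1$ with residue $-\delta$. Its other poles, if any, are simple, lie on the unit circle, and have residues of modulus $\frac14$. Since $|1-e^{-w}|\ge(\sqrt2+o(1))t$, we get
\[
\left|\varphi\left(e^{-w}\right)\right|\le\frac{\delta+o(1)}{\sqrt2\,t},\qquad\text{whereas}\qquad\varphi\left(e^{-t}\right)\sim\frac\delta t.
\]
The coefficients of $\log P-\varphi$ are non-negative, so $|P(e^{-w})|\le P(e^{-t})e^{-\delta/(4t)}$ for small $t$. Hence this range is negligible.
\end{proof}

\section{The function $\cU(d,e;\zeta;q)$}

In this section we write $\theta(\zeta):=\theta(\zeta;q)$ and
\begin{align*}
\cV(\zeta)&:=(1+\zeta)\,\cU(d,e;\zeta;q),& \Pi&:=(q,-dq,-eq;q)_\infty,\\
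A(\zeta)&:=\zeta q^2(\zeta-d)(\zeta-e),& B(\zeta)&:=(1-dq\zeta)(1-eq\zeta).
\end{align*}
The following equation is proved by creative telescoping in the sense of \cite{PWZ}.

\begin{proposition}\label{P:fe}
We have
\[
A(\zeta)\cV(\zeta)-B(\zeta)\cV(\zeta q)=q\left(\zeta^2q-1\right)\left(\frac{\theta(\zeta)}{\Pi}-\zeta\right).
\]
\end{proposition}
\begin{proof}
By continuity we may assume that $\zeta\ne-1$. For $n\ge0$ let
\[
g_n:=\frac{(-\zeta;q)_{n+1}\left(-\zeta^{-1}q;q\right)_{n-1}}{(-dq,-eq;q)_n},
\]
where $(-\zeta^{-1}q;q)_{-1}:=(1+\zeta^{-1})^{-1}$. Then $g_0=\zeta$ and $g_n\to\theta(\zeta)/\Pi$. Put $y:=q^n$ and $K:=(1+dqy)(1+eqy)$. The summands of index $n+1$ in $\cV(\zeta)$ and in $\cV(\zeta q)$ are
\[
\frac{g_nqy}{K}\left(1+\zeta^{-1}y\right)\qquad\text{and}\qquad\frac{g_nqy}K\left(\zeta^{-1}+qy\right).
\]
Also $g_{n+1}=g_n(1+\zeta qy)(1+\zeta^{-1}y)/K$, which gives
\[
g_{n+1}-g_n=\frac{g_ny}{K}R,\qquad R:=\zeta q+\zeta^{-1}-(d+e)q+(1-deq)qy.
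\]
Comparing the coefficients of $y^0$ and $y^1$ shows that
\[
A(\zeta)\left(1+\zeta^{-1}y\right)-B(\zeta)\left(\zeta^{-1}+qy\right)=\left(\zeta^2q-1\right)R.
\]
The left side of the proposition is therefore $q(\zeta^2q-1)\sum_{n\ge0}(g_{n+1}-g_n)$.
\end{proof}

Let $W:=\C(\zeta)+\C(\zeta)\theta(\zeta)$. This space is stable under $\zeta\mapsto\zeta q$. It has dimension two, because $\theta$ has infinitely many zeros.

\begin{lemma}\label{L:contig}
If $d/q$ and $e$ are admissible, then
\[
(1-de)(1+d)\,\cU(d/q,e;\zeta;q)\equiv(1-d\zeta)\left(1-d\zeta^{-1}\right)\cU(d,e;\zeta;q)\pmod W.
\]
\end{lemma}
\begin{proof}
Write $\cU:=\cU(d,e;\zeta;q)=\sum_{n\ge1}t_n$, and put $\cU':=\sum_{n\ge1}q^nt_n$. Directly from the definition, $(1+d)\,\cU(d/q,e;\zeta;q)=\cU+d\,\cU'$. The quotients $s_n:=(-\zeta q,-\zeta^{-1}q;q)_n/(-dq,-eq;q)_n$ satisfy
\[
s_n-s_{n-1}=\left(\zeta+\zeta^{-1}-d-e+(1-de)q^n\right)t_n .
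\]
Summing over $n$ gives $(\zeta+\zeta^{-1}-d-e)\,\cU+(1-de)\,\cU'\in W$. It remains to eliminate $\cU'$.
\end{proof}

\begin{lemma}\label{L:notW}
If $e\ne0$ and $e^2,de\notin q^\Z$, then $\cV\notin W$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:contig}, the claim is unaffected when $d$ is multiplied by a power of $q$, provided that $d$ stays admissible. We may therefore assume that $d^2\notin q^\Z$ or $d^2\in\{1,q^{-1}\}$.

Suppose that $\cV=r_0+r\theta$ with $r_0,r\in\C(\zeta)$. Proposition \ref{P:fe} gives
\begin{equation}\label{E:r}
A(\zeta)r(\zeta)-\zeta^{-1}B(\zeta)r(\zeta q)=\frac{q\left(\zeta^2q-1\right)}{\Pi}.
\end{equation}
On the left, the second term dominates at $0$ and the first dominates at $\infty$. It follows that $r$ has simple zeros at both points. Thus $r$ has at least two poles in $\C^*$, counted with multiplicity.

Consider a maximal string $\xi,\xi q,\dots,\xi q^k$ of poles of $r$, where $k\ge0$. By \eqref{E:r}, $B$ vanishes at $\xi/q$, and $A$ vanishes at $\xi q^k$ to at least the order of the pole there. Since $e^2,de\notin q^\Z$, this forces $d\neq0$, $\xi=1/d$, and $\xi q^k=d$. By our normalization, $k=0$ and $d=\pm1$. The zero of $A$ at $d$ is then simple, so $r$ has only one pole, and that pole is simple. This is a contradiction.
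\end{proof}

The last step uses the standard invariant of a first order $q$-difference equation, namely the divisor of its coefficient on $\C^*/q^\Z$; see \cite{PS}.

\begin{proof}[Proof of Theorem \ref{T:class}]
With $\Lambda:=A/B$, Proposition \ref{P:fe} says that $\cV(\zeta q)\equiv\Lambda(\zeta)\cV(\zeta)\pmod W$.

Assume the condition of the theorem. Then the non-zero roots of $A$ and $B$ can be matched in pairs with ratios in $q^\Z$. Hence $\Lambda(\zeta)=c\zeta^k\rho(\zeta q)/\rho(\zeta)$ for some $c\in\C^*$, $k\in\Z$, and $\rho\in\C(\zeta)$. The functions $1$, $\theta$, and $\cV/\rho$ then satisfy \eqref{E:Appell}.

Now suppose that the condition fails, but that $\cV$ is of Appell type. By symmetry we may assume that $e\ne0$ and $e^2,de\notin q^\Z$. Place $1$ and $\theta$ at the start of the list in \eqref{E:Appell}, and discard every $F_i$ that lies in the span of its predecessors. Write $\cV=\sum_{j\le i}\rho_jF_j$ with $\rho_j\in\C(\zeta)$ and $\rho_i\ne0$. Lemma \ref{L:notW} shows that $i\ge3$. Comparing coefficients of $F_i$ in $\cV(\zeta q^t)$, we find that
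\[
\prod_{j=0}^{t-1}\Lambda\left(\zeta q^j\right)=c_i\zeta^{k_i}\frac{\rho_i(\zeta q^t)}{\rho_i(\zeta)}.
\]
Sum the orders of both sides over the points of $eq^{t\Z}$. The right side gives $0$. The left side gives the sum of the orders of $\Lambda$ over $eq^\Z$. This is positive, since $A(e)=0$ while $B$ has no zero in $eq^\Z$. We have reached a contradiction.
\end{proof}

\begin{remark}
Suppose that $\cU$ is of Appell type and $de\notin q^\Z$. Modulo $W$ and up to a rational factor, Lemma \ref{L:contig} reduces $\cU$ to a case with $d,e\in\{0,\pm1,\pm q^{-1/2}\}$. If neither parameter is $-1$, then up to a change of base the only possibilities are $U$, the three functions of \cite{BJS}, and the odd-balanced function of Kim, Lim, and Lovejoy \cite{KLL}.
\end{remark}

\section{The function $\overline U(\zeta;q)$}

\begin{example}
The definition gives
\[
\overline U(\zeta;q)=q+\left(\zeta^{-1}+1+\zeta\right)\left(q^3+q^5\right)+\left(\zeta^{-2}+1+\zeta^2\right)q^6+2\left(\zeta^{-1}+1+\zeta\right)q^7+\cdots.
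\]
For $n=7$, the triples of Theorem \ref{T:pos} are $(0,0,(6))$ and $(0,0,(2,2,2))$ when $m=0$. They are $(1,0,(4))$ and $(1,0,(2,2))$ when $m=\pm1$.
\end{example}

Let $\overline U_m(q):=\sum_n\overline u(m,n)q^n$. We begin with a Hecke-type formula. Expansions of a similar shape for other ranks appear in \cite{BJMR,Garvan,HL,KLL}.

\begin{proposition}\label{P:Hecke1}
For $m\ge0$ we have, with $N:=m+1+2j+2k$,
\[
\overline U_m(q)=\frac1{(q^2;q^2)_\infty}\sum_{j,k\ge0}(-1)^kq^{\frac{N(N+1)}2+k(N-k)}\left(1-q^{2N+2}\right).
\]
\end{proposition}
\begin{proof}
Let $H(\zeta):=(\zeta^2-1)\overline U(\zeta;q)$. Its coefficient of $\zeta^{r+1}$ is $D_r:=\overline U_{r-1}-\overline U_{r+1}$. For $d=1$ and $e=0$, Proposition \ref{P:fe} reads
\[
\zeta^2q^2H(\zeta)+H(\zeta q)=q\left(\zeta^2q-1\right)\left(\frac{\theta(\zeta;q)}{(q^2;q^2)_\infty}-\zeta\right).
\]
For $r\ge1$, the coefficient of $\zeta^{r+3}$ gives
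\[
D_r+q^{r+1}D_{r+2}=\frac{q^{\frac{r(r+1)}2}\left(1-q^{2r+2}\right)}{(q^2;q^2)_\infty}.
\]
Iterating, we obtain
\begin{equation}\label{E:Dr}
D_r=\frac{q^{\frac{r(r+1)}2}}{(q^2;q^2)_\infty}\sum_{k\ge0}(-1)^kq^{3k^2+(3r+1)k}\left(1-q^{2r+4k+2}\right).
\end{equation}
The power series $\overline U_m$ is divisible by $q^m$, so $\overline U_m=\sum_{j\ge0}D_{m+1+2j}$. This is the stated formula, with $N=r+2k$.
\end{proof}

The signs in this formula cancel in two different ways, according to the parity of $m$.

\begin{proof}[Proof of Theorem \ref{T:pos}]
We may assume that $m\ge0$. First let $m$ be odd. Lemma \ref{L:Euler} with $y=q^r$ and equation \eqref{E:Dr} give
\[
\overline U_m(q)=\sum_{\substack{r>m\\ r\text{ even}}}q^{\frac{r(r+1)}2}\sum_{t\ge0}q^{rt}\,\frac{\left(q^r;q^2\right)_{t+1}}{(q^2;q^2)_\infty}.
\]
As $r$ is even and positive, each factor of the numerator cancels a factor of the denominator. The term of index $t$ thus generates the partitions into even parts that contain $r$ exactly $t$ times and avoid $r+2,\dots,r+2t$. Setting $s:=r-1$ proves (2). The inequality $\overline u(m,n)\ge\overline u(m+2,n)$ follows, because the condition on $\lambda$ does not involve $m$.

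Now let $m$ be even, and set $s:=m+2j$. The term of index $(s,k)$ in the double sum of Proposition \ref{P:Hecke1} is
\[
(-1)^kq^{\tau(s,k)}\left(1-q^{2s+4k+4}\right).
\]
The map $(s,k)\mapsto(s-2,k+1)$ is a bijection from the indices with $k$ even and $s>m$ onto the indices with $k$ odd. It preserves $2s+4k+4$, and $\tau(s-2,k+1)=\tau(s,k)+s$. Hence
\[
\overline U_m(q)=\sum_{\substack{k\ge0\\k\text{ even}}}\Bigg(q^{\tau(m,k)}\frac{1-q^{2m+4k+4}}{(q^2;q^2)_\infty}+\sum_{\substack{s>m\\ s\text{ even}}}q^{\tau(s,k)}\frac{\left(1-q^s\right)\left(1-q^{2s+4k+4}\right)}{(q^2;q^2)_\infty}\Bigg).
\]
In the inner sum, $s$ and $2s+4k+4$ are distinct positive even integers. Every quotient therefore generates the partitions into even parts that avoid the indicated parts. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:asy} for $\overline u(m,n)$]
We rewrite Proposition \ref{P:Hecke1} as
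\[
\overline U_m(q)=\frac{q^{\binom{m+2}2}}{(q^2;q^2)_\infty}\sum_{j,k\ge0}(-1)^kq^{E(j,k)}\left(1-q^{2m+4j+4k+4}\right),
\]
where
\[
E(j,k):=2j^2+6jk+3k^2+(2m+3)j+(3m+4)k\equiv j+(m+1)k\pmod 2 .
\]
Note that $\binom{m+2}2+E(\varepsilon,0)=\binom{m+2+2\varepsilon}2$ and $E(1,0)=2m+5$. Thus only the pairs $(j,k)$ with $E(j,k)\equiv\varepsilon\pmod2$ contribute to the coefficient of $q^n$. Write their sum as $q^{E(\varepsilon,0)}G_m(q^2)$. Then $\overline u(m,n)$ is the coefficient of $q^M$ in $G_m(q)/(q;q)_\infty$.

We cut the relevant pairs into cones $\{v_0+av_1+bv_2:a,b\in\N_0\}$ as follows. The last column lists $(-1)^{k_0}q^{E(v_0)-E(\varepsilon,0)}$, where $v_0=(j_0,k_0)$.
\[
\begin{array}{l|ccc|c|c}
&v_0&v_1&v_2&(\alpha,\beta)&\text{factor}\\ \hline
m\text{ odd}&(\varepsilon,0)&(0,1)&(2,0)&(3,4)&1\\
m\text{ even},\ j\ge k&(\varepsilon,0)&(1,1)&(2,0)&(5,4)&1\\
m\text{ even},\ j<k,\ \varepsilon=0&(0,2)&(1,1)&(0,2)&(5,6)&q^{6m+20}\\
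m\text{ even},\ j<k,\ \varepsilon=1&(0,1)&(1,1)&(0,2)&(5,6)&-q^{m+2}
\end{array}
\]
Each cone contributes to $G_m(q^2)$ its factor times a family of type $(\alpha,\beta)$. Indeed, $(-1)^{k-k_0}=(-1)^a$, and $E(v_0+av_1+bv_2)-E(v_0)$ has non-negative coefficients and depends on $m$ through $m(\alpha a+\beta b)$. Its coefficient of $b^2$ is $C=2\beta$. This matches the coefficient $8=4C/\beta$ of $b$ in $2m+4j+4k+4$.

Let $q=e^{-w/2}$ and $x=q^m$. By Lemma \ref{L:double}, $G_m(e^{-w})=\Phi(x)+O(|w|^{1/2})$. For odd $m$ we have
\[
\Phi(x)=\frac{1-x^2}{(1+x^3)(1-x^4)}=\frac1{(1+x^2)(1+x^3)}.
\]
For even $m$ and $\varepsilon=0$ or $\varepsilon=1$, respectively, $\Phi(x)$ equals
\begin{align*}
\frac{1-x^2}{1+x^5}\left(\frac1{1-x^4}+\frac{x^6}{1-x^6}\right)&=\frac{1-x^5}{(1+x^2)(1-x^6)},\\
\frac{1-x^2}{1+x^5}\left(\frac1{1-x^4}-\frac{x}{1-x^6}\right)&=\frac{1-x}{(1+x^2)(1-x^6)}.
\end{align*}
Each $\Phi$ is bounded below by a positive constant on $[0,1]$. Lemma \ref{L:circle} with $\varrho=\frac12$ now gives (1). The table also shows that $G_m(q^2)-1$ is a power series divisible by $q^{m+2}$. This proves the assertions for $M\le\frac m2$.
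\end{proof}

\section{The functions $\overline{U2}(\zeta;q)$ and $U2(\zeta;q)$}

Put $\overline{U2}_m(q):=\sum_n\overline{u2}(m,n)q^n$ and $U2_m(q):=\sum_nu2(m,n)q^n$.

\begin{proposition}\label{P:Hecke2}
For $m\ge0$ we have, with $N:=m+1+a+2b$,
\begin{align*}
\overline{U2}_m(q)&=\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{a,b\ge0}(-1)^aq^{N(N+1)+a(2N-a)}\left(1-q^{2N+1}\right),\\
U2_m(q)&=\frac1{(q;q)_\infty}\sum_{a,b\ge0}(-1)^aq^{N(N+1)+b(2N-2b-1)}\left(1-q^{2N+1}\right).
\end{align*}
\end{proposition}
\begin{proof}
The series $\overline{U2}(\zeta;-q)$ and $U2(\zeta;-q)$ are the cases $e=1$ and $e=0$ of $\cU(-q^{-1},e;\zeta;q^2)$. For these parameters, dividing Proposition \ref{P:fe} by $1+\zeta q$ yields
\[
\zeta q^3(\zeta-e)\cV(\zeta)-\left(1-eq^2\zeta\right)\cV\left(\zeta q^2\right)=q^2(\zeta q-1)\left(\frac{\theta(\zeta;q^2)}{\Pi}-\zeta\right).
\]
Here $\Pi=(q^2;q^2)_\infty/(-q;q^2)_\infty$ if $e=1$, and $\Pi=(q;q)_\infty$ if $e=0$. Let
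\[
X_r:=\overline{U2}_{r-1}-\overline{U2}_{r+1},\qquad Y_r:=U2_{r-1}+U2_r,\qquad Z_r:=\frac{q^{r(r+1)}\left(1-q^{2r+1}\right)}{\Pi}.
\]
For $r\ge1$, the coefficient of $\zeta^{r+2}$ gives, in the two cases,
\[
X_r+q^{2r+1}X_{r+1}=Z_r,\qquad\qquad Y_r-q^{2r+1}Y_{r+2}=Z_r.
\]
Iterating these recurrences, we find that
\[
X_r=\sum_{a\ge0}(-1)^aq^{a(2r+a)}Z_{r+a},\qquad\qquad Y_r=\sum_{b\ge0}q^{b(2r+2b-1)}Z_{r+2b}.
\]
The proposition follows from $\overline{U2}_m=\sum_{b\ge0}X_{m+1+2b}$ and $U2_m=\sum_{a\ge0}(-1)^aY_{m+1+a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:asy} for $\overline{u2}(m,n)$ and $u2(m,n)$]
Remove the factor $q^{(m+1)(m+2)}$ from the double sums in Proposition \ref{P:Hecke2}. The remaining exponents are
\begin{gather*}
2a^2+8ab+4b^2+(4m+5)a+(4m+6)b,\\
a^2+6ab+6b^2+(2m+3)a+(6m+7)b,
\end{gather*}
and $2N+1=2m+4b+2a+3$. The two sums are therefore families of types $(4,4)$ and $(2,6)$. Parts (2) and (3) follow from Lemma \ref{L:double} and from Lemma \ref{L:circle} with $\varrho=1$. Each sum differs from $1$ by a power series divisible by $q^{2m+3}$, which settles the range $M\le\frac m2$.
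\end{proof}

\section{The distribution of the ranks}

\begin{proof}[Proof of Corollary \ref{C:dist}]
Let $c$, $c^*$, and $\kappa$ be as in \eqref{E:HR}, with $c=\pdd$ for $f=\overline{u2}$ and $c=p$ otherwise. Set $(M_0,\eta):=(\frac n2,\frac14)$ for $f=\overline u$ and $(M_0,\eta):=(n,1)$ otherwise. The integer $M$ attached to $(|m|,n)$ in Theorem \ref{T:asy} satisfies
\[
\eta m^2\le M_0-M=\eta m^2+O(|m|+1),
\]
and $\sigma$ was chosen so that $\eta\sqrt{\kappa/M_0}=1/(2\sigma^2)$.

If $m=O(n^{1/4})$, then $x\to1$ in Theorem \ref{T:asy}. With $\gamma:=\frac14,\frac14,\frac16$ for $f=\overline u,\overline{u2},u2$, respectively, we obtain
\begin{equation}\label{E:local}
f(m,n)\sim\gamma\,\omega(m,n)\,c^*(M_0)\,e^{-\frac{m^2}{2\sigma^2}},
\end{equation}
uniformly in this range. For arbitrary $m$ with $M\ge0$, Theorem \ref{T:asy} and the concavity of the square root give
\[
f(m,n)\ll c(M)\ll c^*(M_0)\frac{M_0}{M+1}e^{-\sqrt{\kappa/M_0}\,(M_0-M)}\ll c^*(M_0)\,e^{-\frac{m^2}{4\sigma^2}}.
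\]
In the last step, half of the exponent absorbs the factor $M_0/(M+1)$. This bound controls the tails. We may therefore treat the sum of \eqref{E:local} over a residue class modulo $4t$ as a Riemann sum, which yields
\[
\sum_{m\equiv a\,(\mathrm{mod}\,4t)}|m|^rf(m,n)\sim\frac{\omega(a,n)}{4t}\,\gamma\,c^*(M_0)\,\sigma^{r+1}\int_{-\infty}^\infty|y|^re^{-\frac{y^2}2}\,dy .
\]
The same holds when $m/\sigma$ and $y$ are restricted to a fixed interval of positive length.

The weight $\omega(m,n)$ has period $4$ in $m$. It has mean $1$ on the even integers and on the odd integers. Summing over residue classes thus gives
\begin{equation}\label{E:total}
f(n)\sim\gamma\sqrt{2\pi}\,\sigma\,c^*(M_0),
\end{equation}
together with (2) and (3). Dividing \eqref{E:local} by \eqref{E:total} proves (1), and (4) is the case $f=\overline u$ of \eqref{E:total}.
\end{proof}

\begin{remark}
For $\overline{u2}(n)$ and $u2(n)$, formula \eqref{E:total} agrees with \cite[Theorem 1.2]{BJS}.
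\end{remark}

\section{Concluding remarks}

We close with the questions that this paper does not settle. Theorem \ref{T:pos} is proved with generating functions, and we have no sign-reversing involution on left-heavy overlined sequences whose fixed points are our triples. The coefficient of $q^2$ in $\cU(d,0;\zeta;q)$ is $1-d$, so $\overline U$ has the largest real parameter for which non-negativity is possible. Non-negativity is clear for $d\le0$, but we have not proved it for $0<d<1$. Theorem \ref{T:asy} gives main terms only, and not convergent series of Rademacher type. Finally, Theorem \ref{T:class} treats $\zeta$ as a variable, so it does not exclude modular behavior of other members of the family at special values of $\zeta$.

\end{document}
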